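\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Ft}{\mathbb{F}_t}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\n}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Cutoff on Graphs and an Elementary Proof of Expansion in $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golubev and Kamber proved that expanders with the Sarnak-Xue density property have an optimal almost-diameter and exhibit cutoff, and that the same is true of random Schreier graphs of $\SL_2(\Ft)$ on the projective line. The second result relies on the Bourgain-Gamburd expansion theorem. We give short, self-contained proofs of both results. In particular, we prove that random elements of $\SL_2(\Ft)$ generate an expander using only the Schwartz-Zippel lemma, the Cauchy-Schwarz inequality and basic representation theory. No product theorem or additive combinatorics is needed.
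\end{abstract}

\maketitle

\section{Introduction}

In a $(q+1)$-regular graph on $n$ vertices, the typical distance is at least about $\log_q n$, and the simple random walk needs at least about $\frac{q+1}{q-1}\log_q n$ steps to mix. Golubev and Kamber \cite{GK} gave a spectral condition under which both bounds are attained, and verified it for several natural families. The purpose of this paper is to simplify the proofs of their three main theorems. We begin with the most concrete one. Here and below $A$ is the normalized adjacency operator, $\delta_x$ is the point mass at $x$, and $\pi$ is the uniform distribution on the vertices.

\begin{theorem}\label{thm:example}
Fix $l\ge2$ and $\epsilon>0$. For a prime $t$, choose $s_1,\dots,s_l\in\SL_2(\Ft)$ independently and uniformly, and let $Y_t$ be the $2l$-regular graph on $P^1(\Ft)$ with an edge from $x$ to $s_ix$ for every $x$ and $i$. If $t$ is large enough, then with probability at least $1-\epsilon$:
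\begin{itemize}
\item (Almost-Diameter) All but $\epsilon t^2$ pairs of vertices are at distance at most $(1+\epsilon)\log_{2l-1}t$.
\item (Cutoff) All but $\epsilon t$ vertices $x$ satisfy $\n{A^k\delta_x-\pi}_1\le\epsilon$ for every $k>(1+\epsilon)\frac{l}{l-1}\log_{2l-1}t$.
\end{itemize}
\end{theorem}

This is a case of a conjecture of Rivin and Sardari \cite{RS}. Its proof in \cite{GK} has two inputs: a bound on the density of eigenvalues, and the theorem of Bourgain and Gamburd \cite{BG} that these graphs are expanders. The second is by far the deeper. It depends on Helfgott's product theorem \cite{He} and on the non-commutative Balog-Szemer\'edi-Gowers theorem. Our main simplification is to replace all of this by a direct argument of about two pages.

We now describe the general setting. Fix $q\ge2$, and let $\F$ be a family of connected $(q+1)$-regular graphs, with loops and multiple edges allowed. We write $n$ for the number of vertices of $X\in\F$, and limits are taken as $n\to\infty$. The notation $f\ll g$ means $f=O(g)$, with the constant depending on $q$ and on any subscripts. We call $\F$ a \emph{family of expanders} if for some $\lambda_*<1$ all eigenvalues of $A$ other than $\pm1$ lie in $[-\lambda_*,\lambda_*]$. The \emph{$p$-value} of an eigenvalue $\lambda$ is $2$ if $(q+1)|\lambda|\le2\sqrt q$. Otherwise it is the $p\in(2,\infty]$ with $(q+1)|\lambda|=q^{1/p}+q^{1-1/p}$. Let $p_1\ge\dots\ge p_n$ be the $p$-values of the eigenvalues of $A$.

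\begin{defn}[\cite{SX,GK}]
The family $\F$ has the \emph{Sarnak-Xue density property} if for all $X\in\F$, $p>2$ and $\epsilon>0$,
\[
\#\{i:p_i\ge p\}\ll_{\F,\epsilon}n^{2/p+\epsilon}.
\]
\end{defn}

\begin{theorem}\label{thm:diameter}
Let $\F$ be a family of expanders with the Sarnak-Xue density property, let $\epsilon>0$, and let $X\in\F$ be large enough. Then all but $\epsilon n$ vertices $x$ satisfy
\[
\#\{y:d(x,y)>(1+\epsilon)\log_qn\}\le\epsilon n.
\]
If $X$ is vertex-transitive, then every $x$ does, and the diameter is at most $2(1+\epsilon)\log_qn$.
\end{theorem}

\begin{theorem}\label{thm:cutoff}
Let $\epsilon>0$, and let $X\in\F$ be non-bipartite and large enough.
\begin{enumerate}
\item Every vertex $x$ satisfies $\n{A^k\delta_x-\pi}_1\ge2-\epsilon$ for all $k<(1-\epsilon)\frac{q+1}{q-1}\log_qn$.
\item If $\F$ is a family of expanders with the Sarnak-Xue density property, then all but $\epsilon n$ vertices $x$ satisfy $\n{A^k\delta_x-\pi}_1\le\epsilon$ for all $k>(1+\epsilon)\frac{q+1}{q-1}\log_qn$. If $X$ is also vertex-transitive, then every $x$ does.
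\end{enumerate}
\end{theorem}

For Ramanujan graphs these results are due to Lubetzky and Peres \cite{LP} and, for the almost-diameter, also to Sardari \cite{Sa}. Theorem~\ref{thm:cutoff} was found independently by Bordenave and Lacoin \cite{BL}, and Nestoridi and Sarnak \cite{NS} proved a version for the non-backtracking walk.

\subsection*{The Trace Bound}

Let $A_j$ be the symmetric stochastic matrix which averages over the endpoints of the non-backtracking paths of length $j$. All three theorems pass through one quantity.

\begin{defn}
Put $h=\lceil\log_qn\rceil$ and $T(X)=\max_{h\le j\le2h}\tr A_j^2$. The family $\F$ satisfies the \emph{trace bound} if $T(X)\ll_{\F,\epsilon}n^\epsilon$ for every $\epsilon>0$.
\end{defn}

\begin{prop}\label{prop:criterion}
The conclusions of Theorem~\ref{thm:diameter} and Theorem~\ref{thm:cutoff}(2) hold for every family of expanders which satisfies the trace bound.
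\end{prop}

The trace bound follows from the density property by sorting the eigenvalues, and for $Y_t$ it follows directly by counting fixed points. So we do not need the equivalence between density and path counting, the local density property, or the selection of good vertices, which are the intermediate steps in \cite{GK}.

This part of the paper streamlines known ideas. The comparison with the tree is from \cite{LP}, averaging over the starting vertex appears in \cite{NS}, and the fixed point count is from \cite{GK}. Finishing with a few steps controlled by the spectral gap is also standard; see \cite[Remark~4]{Oz} and \cite{Al}.

\subsection*{Expansion for Random Generators}

Let $\lambda(s)$ be the largest norm of $\frac1{2l}\sum_i(\rho(s_i)+\rho(s_i)^{-1})$, as $\rho$ ranges over the non-trivial irreducible unitary representations of $\SL_2(\Ft)$.

\begin{theorem}\label{thm:expansion}
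For fixed $l\ge2$ and $s_1,\dots,s_l$ as in Theorem~\ref{thm:example}, the probability that $\lambda(s)\le1-10^{-5}$ tends to $1$ as $t\to\infty$.
\end{theorem}

With an unspecified constant this is the theorem of \cite{BG} on random generators. It was extended to groups of Lie type of bounded rank in \cite{BGGT}, and from there to quasirandom groups in \cite{Sab}. The earlier proofs known to us all use the Bourgain-Gamburd method.

Our proof runs as follows. An eigenvalue close to $\pm1$ gives a matrix coefficient $\psi$ which is large on average at the position $v$ of a random walk. By positivity, if $\psi$ is large on average at a random element $u$, then it is also large on average at $uvu^{-1}$. On the other hand, if $u$ is spread over about $t^\alpha$ elements, we show that $uvu^{-1}$ is spread over about $t^{(3+\alpha)/2}$ elements. Two conjugations take the exponent from $1$ to $2$ to $5/2$. This is a contradiction, since $\psi$ can be large on only about $t^2$ elements.

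The last step is the multiplicity argument of Sarnak and Xue \cite{SX}, as in \cite{BG}. The positivity step is a form of the familiar fact that $\phi\otimes\bar\phi$ is almost invariant when $\phi$ is. Applying the Schwartz-Zippel lemma to word maps follows \cite{GHSSV}, and counting by traces and conjugacy classes goes back to \cite{He}. We have not seen them combined in this way. The randomness of the generators is essential to our argument, which does not recover the results of \cite{BG} on fixed generators.

\subsection*{Structure of the Paper}

In Section~\ref{sec:projective} we prove the trace bound for $Y_t$, and deduce Theorem~\ref{thm:example} from Proposition~\ref{prop:criterion} and Theorem~\ref{thm:expansion}. Section~\ref{sec:words} contains estimates on random words, which are used in Section~\ref{sec:expansion} to prove Theorem~\ref{thm:expansion}. Section~\ref{sec:general} is independent of these sections, and proves Proposition~\ref{prop:criterion}, Theorem~\ref{thm:diameter} and Theorem~\ref{thm:cutoff}.

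\section{Schreier Graphs on the Projective Line}\label{sec:projective}

In Sections~\ref{sec:projective}--\ref{sec:expansion}, $t$ is a large prime, $G=\SL_2(\Ft)$ and $q=2l-1$. Let
\[
\sigma(x,y,z)=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}\begin{pmatrix}1&z\\0&1\end{pmatrix}
=\begin{pmatrix}1&x+z\\0&1\end{pmatrix}+y\begin{pmatrix}x\\1\end{pmatrix}\begin{pmatrix}1&z\end{pmatrix},
\]
so that $\sigma(x,y,z)^{-1}=\sigma(-z,-y,-x)$. The map $\sigma$ is a bijection from the triples in $\Ft^3$ with $y\ne0$ onto the elements of $G$ with non-zero lower left entry. It therefore sends the uniform distribution to one within $1/t$ of uniform in total variation. At the cost of changing probabilities by at most $l/t$, we assume from now on that $s_i=\sigma(x_i,y_i,z_i)$, where the $3l$ parameters are independent and uniform in $\Ft$. We write $s=(s_1,\dots,s_l)$.

Let $\Gamma$ be the free group on $a_1,\dots,a_l$, and let $K$ be the field of rational functions over $\Ft$ in $3l$ indeterminates $x_i,y_i,z_i$. Sending $a_i$ to $\sigma(x_i,y_i,z_i)$, we regard each $w\in\Gamma$ as a matrix in $\SL_2(K)$. If $w$ has length $r$, its entries are polynomials of degree at most $3r$. We write $\bar w=w(s)\in G$ for its value at the random parameters.

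The \emph{Schwartz-Zippel lemma} \cite{Sc} states that a non-zero polynomial of total degree $D$ over $\Ft$ vanishes at a uniformly random point with probability at most $D/t$. The next lemma supplies the non-zero polynomials.

\begin{lem}\label{lem:generic}
If $1\ne w\in\Gamma$, then the polynomial $\tr w$ is not constant. Consequently, the difference of two distinct elements of $\Gamma$ is invertible in $M_2(K)$.
\end{lem}

\begin{proof}
We may assume that $w=b_1\cdots b_r$ is cyclically reduced. Put $c(a_i)=x_i$ and $c(a_i^{-1})=-z_i$. The letter $b=a_i^{\pm1}$ is the sum of a matrix not involving $y_i$ and
\[
\pm y_i\begin{pmatrix}c(b)\\1\end{pmatrix}\begin{pmatrix}1&-c(b^{-1})\end{pmatrix}.
\]
So the part of $\tr w$ of degree $r$ in $y_1,\dots,y_l$ is, up to sign, a monomial times $\prod_{j\bmod r}\bigl(c(b_{j+1})-c(b_j^{-1})\bigr)$. No factor vanishes, because $b_{j+1}\ne b_j^{-1}$. Finally, for $w\ne w'$ we have $\det(w-w')=2-\tr(w^{-1}w')\ne0$.
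\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Here $n=t+1$. Let $h\le j\le2h$, and let $w,w'$ be independent uniform reduced words of length $j$. Given $s$, the number $\tr A_j^2$ is the expected number of fixed points of $\bar w^{-1}\bar w'$ on $P^1(\Ft)$. A non-scalar element of $G$ has at most two fixed points, and a scalar one has trace $\pm2$. Now $\P(w=w')\le q^{-j}\le1/n$, and if $w\ne w'$ then $(\tr w^{-1}w')^2-4$ is a non-zero polynomial of degree at most $12j$. Therefore
\[
\E\tr A_j^2\le2+n\left(\frac1n+\frac{12j}t\right)\ll\log t.
\]
Summing over $j$ gives $\E\,T(Y_t)\ll\log^2t$, so $T(Y_t)\le\log^3t$ with probability $1-o(1)$.

Since $G$ acts transitively on $P^1(\Ft)$, the functions of mean zero form a sum of non-trivial irreducible representations. By Theorem~\ref{thm:expansion}, $A$ has norm at most $1-10^{-5}$ on them with probability $1-o(1)$. The graphs with both properties form a family of connected non-bipartite expanders satisfying the trace bound, and we apply Proposition~\ref{prop:criterion} to this family.
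\end{proof}

\section{Preliminaries on Random Words}\label{sec:words}

We use two classical facts about $\Gamma$. First, the simple random walk on $\Gamma$ has spectral radius $\frac{2\sqrt q}{q+1}\le\frac{\sqrt3}2$ \cite{Ke}, so after $m$ or more steps it takes each value with probability at most $\beta=(\sqrt3/2)^m$. Second, the centralizer of a non-trivial element is infinite cyclic, so it has at most $2r+1$ elements of length at most $r$. Put
\[
m=2\lceil30\log t\rceil,\qquad k=3m,\qquad\kappa=k/t,
\]
where $\log$ is the natural logarithm. Then $k$ is even, and for large $t$ we have $k\le200\log t$ and $(4m+3)\beta\le t^{-8}$.

From now on $v,v_1,v_2$ denote independent positions of the simple random walk on $\Gamma$ after $k$ steps. Random words are always independent of $s$.

\begin{lem}\label{lem:hyperplane}
For every $0\ne M\in M_2(K)$ and $c\in K$, we have $\P(\tr(vM)=c)\le1/t$.
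\end{lem}

\begin{proof}
We first note that if $a,b\in\Gamma$ do not commute, then $1,a,b,ab$ is a basis of $M_2(K)$. Indeed, taking the commutator of a relation $c_0+c_1a+c_2b+c_3ab=0$ with $a$ gives $(c_2+c_3a)(ab-ba)=0$. By Lemma~\ref{lem:generic}, $ab-ba$ is invertible. Since $a$ is not scalar, we get $c_2=c_3=0$, and then $c_0=c_1=0$.

Let $e_i,f_i,g_i$ for $i\in\{0,1\}$ be six independent walks of $m$ steps, so that $v$ is distributed as $e_0f_0g_0$. Applying Cauchy-Schwarz once in each of the three factors,
\[
\P(\tr(vM)=c)^8\le\P\bigl(\tr(e_if_jg_rM)=c\text{ for all }i,j,r\in\{0,1\}\bigr).
\]
On the last event, $\tr\bigl(e_if_j(g_0-g_1)M\bigr)=0$ for all $i,j$. The four matrices $e_if_j$ are $e_0\{1,a,b,ab\}f_0$, where $a=e_0^{-1}e_1$ and $b=f_1f_0^{-1}$. So either $a$ and $b$ commute, or $(g_0-g_1)M=0$. In the second case $g_0=g_1$, by Lemma~\ref{lem:generic}. As $a$ and $b$ are independent walks of $2m$ steps, the event has probability at most
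\[
\P(g_0=g_1)+\P(a=1)+\P(a\ne1,\ ab=ba)\le\beta+\beta+(4m+1)\beta\le t^{-8}.\qedhere
\]
\end{proof}

Call a random word \emph{admissible} if its length is at most $3k$ and it takes each value in $\Gamma$ with probability at most $1/t$. For example, $v$ and $v_1vv_1^{-1}$ are admissible.

\begin{cor}\label{cor:events}
Let $u_1,u_2$ be copies of an admissible word, with $u_1,u_2,v_1,v_2$ independent. Each of the following events has probability $O(\kappa)$:
\begin{enumerate}
\item $\tr\bar v_1=\tr\bar v_2$;
\item $\bar v_1\bar v_2=\bar v_2\bar v_1$;
\item $\tr\bigl(\bar u_1\bar v_1\bar u_1^{-1}\cdot\bar u_2\bar v_2\bar u_2^{-1}\bigr)=\tr(\bar v_1\bar v_2)$.
\end{enumerate}
\end{cor}

\begin{proof}
These are polynomial equations of degree $O(k)$ in the parameters. By Schwartz-Zippel, it is enough to show that each holds identically, that is, without the bars, with probability $O(\kappa)$.

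For (1), condition on $v_2$ and apply Lemma~\ref{lem:hyperplane} with $M=1$. For (2), a fixed non-trivial word commutes with $v_2$ with probability at most $(2k+1)/t$, and $\P(v_1=1)\le1/t$. For (3), put $w=u_1^{-1}u_2$. The equation reads $\tr(v_1M)=0$, where $M=wv_2w^{-1}-v_2$ is independent of $v_1$. Since $\P(w=1)\le1/t$, the argument for (2) gives $\P(M=0)\ll\kappa$. When $M\ne0$ we apply Lemma~\ref{lem:hyperplane}.
\end{proof}

\section{Proof of Theorem~\ref{thm:expansion}}\label{sec:expansion}

We measure the concentration of a random word $u$ by
\[
\Phi_u(N)=\sup_S\P(\bar u\in S),
\]
where $S$ ranges over the random subsets of $G$ such that $\E|S|\le N$ and the pair $(s,S)$ is independent of $u$. In particular, $S$ may depend on $s$. The function $\Phi_u$ depends only on the law of $u$. By Cauchy-Schwarz and Corollary~\ref{cor:events}(1),
\begin{equation}\label{eq:start}
\Phi_v(N)\le\bigl(N\,\P(\bar v_1=\bar v_2)\bigr)^{1/2}\ll(\kappa N)^{1/2}.
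\end{equation}

\begin{lem}\label{lem:growth}
There is a constant $C\ge1$ such that for every admissible $u$ independent of $v$, and all $N,L>0$,
\[
\Phi_{uvu^{-1}}(N)\ll(\kappa N/L)^{1/2}+\bigl(\kappa+\Phi_u(C\kappa L^2)\bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\E|S|\le N$, with $(s,S)$ independent of $(u,v)$. For $g\in G$, define the set of \emph{heavy} conjugates of $g$ by
\[
H(g)=\bigl\{g'\in G:\P(\bar ug\bar u^{-1}=g'\mid s)>1/L\bigr\}.
\]
We bound separately the probabilities that $\bar u\bar v\bar u^{-1}$ lies in $S\setminus H(\bar v)$ and in $H(\bar v)$.

For the first, let $S_\tau$ be the set of elements of $S$ with trace $\tau$, and let $\mu_\tau=\P(\tr\bar v=\tau\mid s)$. Given $s$, $S$ and $v$, with $\tr\bar v=\tau$, the probability is at most $\min(1,|S_\tau|/L)\le(|S_\tau|/L)^{1/2}$. By Cauchy-Schwarz and Corollary~\ref{cor:events}(1), its average is at most
\[
\E\sum_\tau\mu_\tau(|S_\tau|/L)^{1/2}\le\Bigl(\E\sum_\tau\mu_\tau^2\Bigr)^{1/2}(N/L)^{1/2}\ll(\kappa N/L)^{1/2}.
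\]

For the second, let
\[
U=\bigl\{g\in G:g\bar v_1g^{-1}\in H(\bar v_1),\ g\bar v_2g^{-1}\in H(\bar v_2)\bigr\}
\]
if $\bar v_1,\bar v_2$ do not commute, and $U=\emptyset$ if they do. This set is determined by $s,v_1,v_2$, which we take independent of $u$. Conditioning on $(s,u)$ and using Cauchy-Schwarz and Corollary~\ref{cor:events}(2),
\[
\P\bigl(\bar u\bar v\bar u^{-1}\in H(\bar v)\bigr)^2\le\P\bigl(\bar u\bar v_i\bar u^{-1}\in H(\bar v_i)\text{ for }i=1,2\bigr)\le O(\kappa)+\P(\bar u\in U).
\]
It remains to show that $\E|U|\le C\kappa L^2$.

The centralizer of a non-scalar $2\times2$ matrix is commutative, so the only elements of $G$ commuting with a non-commuting pair are $\pm1$. Hence the map $g\mapsto(g\bar v_1g^{-1},g\bar v_2g^{-1})$ is at most two-to-one on $U$. Every pair $(g_1,g_2)$ in its image satisfies $\tr(g_1g_2)=\tr(\bar v_1\bar v_2)$. Moreover, $g_1$ and $g_2$ are heavy. So if $u_1,u_2$ are \emph{independent} copies of $u$, then given $s,v_1,v_2$, the pair $(\bar u_1\bar v_1\bar u_1^{-1},\bar u_2\bar v_2\bar u_2^{-1})$ equals $(g_1,g_2)$ with probability at least $L^{-2}$. Summing over the image,
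\[
\frac{|U|}{2L^2}\le\P\bigl(\tr(\bar u_1\bar v_1\bar u_1^{-1}\cdot\bar u_2\bar v_2\bar u_2^{-1})=\tr(\bar v_1\bar v_2)\bigm|s,v_1,v_2\bigr).
\]
By Corollary~\ref{cor:events}(3), the right hand side has expectation $O(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Define
\[
w_0=v,\qquad w_1=w_0v_1w_0^{-1},\qquad w_2=w_1v_2w_1^{-1}.
\]
The words $w_0$ and $w_1$ are admissible. Lemma~\ref{lem:growth} with $L=N^{1/2}$, together with \eqref{eq:start}, gives $\Phi_{w_1}(N)\ll(\kappa^2N)^{1/4}$ for $N\ge1$. Applying the lemma again, with $L=t^{5/4}$,
\begin{equation}\label{eq:spread}
\Phi_{w_2}(3t^{17/8})\ll(kt^{-1/8})^{1/2}+\bigl(\kappa+(k^3t^{-1/2})^{1/4}\bigr)^{1/2}\ll k^{1/2}t^{-1/16}.
\end{equation}

For each $s$, choose a non-trivial irreducible representation $\rho$ and a unit eigenvector $\phi$ of the self-adjoint operator $A_\rho=\frac1{2l}\sum_i(\rho(s_i)+\rho(s_i)^{-1})$ with eigenvalue $\pm\lambda$, where $\lambda=\lambda(s)$. Put $\psi(g)=\langle\rho(g)\phi,\phi\rangle$. We estimate the average of $\psi(\bar w_2)$ in two ways.

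Write $\E_s$ for expectation given $s$. Since $k$ is even, $\E_s\rho(\bar v)=A_\rho^k$ is positive semi-definite and has $\phi$ as an eigenvector with eigenvalue $\lambda^k$. So for every $g\in G$,
\[
\E_s\psi(g\bar vg^{-1})=\bigl\langle A_\rho^k\rho(g)^{-1}\phi,\rho(g)^{-1}\phi\bigr\rangle\ge\lambda^k|\psi(g)|^2.
\]
It follows that $\E_s\psi(\bar w_{i+1})\ge\lambda^k|\E_s\psi(\bar w_i)|^2$ for $i=0,1$. As $\E_s\psi(\bar w_0)=\lambda^k$, we obtain
\begin{equation}\label{eq:positive}
\E_s\psi(\bar w_2)\ge\lambda^{7k}.
\end{equation}

For the upper bound, recall Frobenius' inequality $\dim\rho\ge(t-1)/2$. (The conjugates of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ generate $G$, so its image has an eigenvalue $\zeta\ne1$ with $\zeta^t=1$. Conjugating by diagonal matrices shows that $\zeta^{a^2}$ is an eigenvalue for every $a\in\Ft^\times$.) By Schur orthogonality,
\[
\sum_{g\in G}|\psi(g)|^2=\frac{|G|}{\dim\rho}\le3t^2.
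\]
Thus $S=\{g:|\psi(g)|>t^{-1/16}\}$ has at most $3t^{17/8}$ elements, and it depends only on $s$. Since $|\psi|\le1$, \eqref{eq:positive} and \eqref{eq:spread} give
\[
\E\lambda^{7k}\le\E|\psi(\bar w_2)|\le t^{-1/16}+\P(\bar w_2\in S)\ll k^{1/2}t^{-1/16}.
\]
By Markov's inequality, $\lambda^{7k}\le t^{-1/32}$ with probability $1-o(1)$. As $k\le200\log t$, this implies $\lambda\le e^{-1/44800}<1-10^{-5}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:diameter} and Theorem~\ref{thm:cutoff}}\label{sec:general}

We return to a general family $\F$, and assume without loss of generality that $\epsilon<1/2$. Let $R_r$ be the distance from its starting point of the simple random walk on the $(q+1)$-regular tree after $r$ steps. Given $R_r$, the position of the walk is uniform on a sphere, so projecting to $X$ gives
\begin{equation}\label{eq:tree}
A^r=\sum_j\P(R_r=j)A_j.
\end{equation}
Away from $0$, the process $R_r$ goes up with probability $\frac q{q+1}$ and down otherwise, and it visits $0$ finitely often. By the law of large numbers, $R_r/r\to\frac{q-1}{q+1}$ in probability. We also use that $\n{A^k\delta_x-\pi}_1$ is non-increasing in $k$.

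\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $\Pi$ be the matrix with all entries $1/n$, and for any matrix $M$ put $\n M_{\mathrm{av}}=\frac1n\sum_{x,y}|M(x,y)|$. By Cauchy-Schwarz this is at most the Hilbert-Schmidt norm $\n M_{\mathrm{HS}}$. Let $B$ be a symmetric stochastic matrix whose norm on the functions of mean zero is at most $\frac{1+\lambda_*}2$, and let $m=\lfloor\frac\epsilon3\log_qn\rfloor$. For $h\le j\le2h$, the trace bound gives
\begin{equation}\label{eq:main}
\n{B^mA_j-\Pi}_{\mathrm{av}}\le\n{(B^m-\Pi)A_j}_{\mathrm{HS}}\le\Bigl(\frac{1+\lambda_*}2\Bigr)^m\sqrt{T(X)}=o(1).
\end{equation}

For the almost-diameter take $j=h$ and $B=(I+A)/2$, which is allowed even if $X$ is bipartite. If $d(x,y)>h+m$, then $B^mA_h(x,y)=0$, and the pair $(x,y)$ contributes $n^{-2}$ to the left side of \eqref{eq:main}. So all but $o(n^2)$ pairs are within distance $h+m\le(1+\epsilon)\log_qn$.

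For cutoff take $B=A$ and $r=\lceil(1+\frac\epsilon2)\frac{q+1}{q-1}\log_qn\rceil$. Then $h\le R_r\le2h$ with probability $1-o(1)$, so \eqref{eq:tree} and \eqref{eq:main} give
\[
\frac1n\sum_x\n{A^{m+r}\delta_x-\pi}_1=\n{A^{m+r}-\Pi}_{\mathrm{av}}\le2\P(R_r\notin[h,2h])+o(1)=o(1).
\]
For large $n$ we have $m+r\le(1+\epsilon)\frac{q+1}{q-1}\log_qn$, and monotonicity covers all later times.

In both cases Markov's inequality gives the claim for all but $\epsilon n$ vertices $x$. In a vertex-transitive graph the quantities do not depend on $x$. There any two balls of radius $(1+\epsilon)\log_qn$ contain more than $n/2$ vertices each, so they meet, which bounds the diameter.
\end{proof}

\begin{lem}\label{lem:density}
The Sarnak-Xue density property implies the trace bound.
\end{lem}

\begin{proof}
Let $N_0=I$ and $N_j=(q+1)q^{j-1}A_j$ be the matrices counting non-backtracking paths. They satisfy $N_1^2=N_2+(q+1)I$ and $N_1N_j=N_{j+1}+qN_{j-1}$ for $j\ge2$. Hence on an eigenvector of $A$ with eigenvalue $\lambda$ and $p$-value $p$, the series $\sum_jN_jz^j$ acts by
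\[
\frac{1-z^2}{1-(q+1)\lambda z+qz^2}=\frac{1-z^2}{(1-\theta z)(1-\theta'z)},\qquad\text{where }|\theta|,|\theta'|\le q^{1-1/p}.
\]
For $j\ge1$, the coefficient of $z^j$ is a signed sum of $2j$ monomials in $\theta,\theta'$ of degree at most $j$. So the corresponding eigenvalue of $A_j$ has absolute value at most $2jq^{-j/p}$.

As the $p_i$ are in non-increasing order, the density property gives $i\ll_{\F,\epsilon}n^{2/p_i+\epsilon}$. (This is trivial if $p_i=2$, and follows by letting $p\to\infty$ if $p_i=\infty$.) Therefore
\[
T(X)\le16h^2\sum_{i=1}^nn^{-2/p_i}\ll_{\F,\epsilon}h^2n^\epsilon\sum_{i=1}^n\frac1i\ll_\epsilon n^{2\epsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter} and Theorem~\ref{thm:cutoff}]
Lemma~\ref{lem:density} and Proposition~\ref{prop:criterion} give everything except Theorem~\ref{thm:cutoff}(1). For that, by monotonicity we may take $k$ to be the largest integer below $(1-\epsilon)\frac{q+1}{q-1}\log_qn$. With probability $1-o(1)$ we have $R_k\le(1-\frac\epsilon2)\log_qn$. So $A^k\delta_x$ gives mass $1-o(1)$ to a ball with at most $3n^{1-\epsilon/2}$ vertices, and $\n{A^k\delta_x-\pi}_1\ge2-o(1)$ uniformly in $x$.
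\end{proof}

\end{document}
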